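\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\jj}{{\boldsymbol{j}}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\cF}{\mathfrak{F}}
\newcommand{\cG}{\mathfrak{G}}
\newcommand{\rexp}{\mathfrak{r}}
\newcommand{\cost}{\mathfrak{c}}

\begin{document}

\title[Sharp Bounds for Graph Sums]
{Sharp Bounds for Graph Sums: Singular Values and Non-commuting Entries}
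\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mingo and Speicher found the optimal bound, in terms of operator norms,
for a sum $S_\pi$ of products of entries of $N\times N$ matrices $T_k$
whose indices are constrained by a partition $\pi$. We improve their
theorem in two ways. For scalar matrices we find the exact maximum of
$|S_\pi|$ when all singular values are prescribed. For entries in a
tracial von Neumann algebra, where their bound fails, we find the best
constant in $\|S_\pi\|_q\le C\prod_k\|T_k\|_{p_k}$ for all $\pi$, $q$ and
$p_k$. When finite, it is a power of $N$ and is attained for every $N$.
\end{abstract}

\maketitle

\section{Introduction}

Given $N\times N$ matrices $T_k=(t^{(k)}_{ij})$, $k=1,\dots,m$, and a
partition $\pi$ of $\{1,\dots,2m\}$, put
\begin{equation}\label{eq:S}
S_\pi:=\sum_{\substack{j_1,\dots,j_{2m}=1\\ \ker\jj\ge\pi}}^N
t^{(1)}_{j_1j_2}t^{(2)}_{j_3j_4}\cdots t^{(m)}_{j_{2m-1}j_{2m}}.
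\end{equation}
Here $\ker\jj\ge\pi$ means that $a\mapsto j_a$ is constant on each block
of $\pi$. Such sums are what remains of a mixed moment of random and
deterministic matrices once the randomness has been integrated out. They
are conveniently described by a graph.

\begin{notation}
1) The graph $G=G_\pi$ has the blocks of $\pi$ as vertices. Its $k$th edge
carries $T_k$ and leads from the block of $2k$ to the block of $2k-1$.

2) An edge is \emph{cutting} if it lies on no cycle of the underlying
undirected graph. The connected components which remain after deleting the
cutting edges are the \emph{two-edge connected components}. Contracting
each of them to a point turns $G$ into a forest $\cF(G)$.

3) A \emph{leaf} is a two-edge connected component $\cl$ which has degree
$0$ or $1$ in $\cF(G)$. We put $\rexp(\cl)=1$ for degree $0$ and
$\rexp(\cl)=\frac12$ for degree $1$, and $\rexp(G)=\sum_\cl\rexp(\cl)$. We
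write $E(\cl)$ for the set of edges inside $\cl$, loops included, and
$E_0$ for the set of edges which are inside no leaf.
\end{notation}

After work of Yin and Krishnaiah \cite{YK} and of Bai and Silverstein
\cite{BS}, who settled the two-edge connected case, Mingo and Speicher
\cite{MS} proved that
\begin{equation}\label{eq:MS}
|S_\pi|\le N^{\rexp(G)}\prod_{k=1}^m\|T_k\|,
\end{equation}
and that the factor $N^{\rexp(G)}$ is optimal. This theorem has two
limitations. It sees only the largest singular value of each matrix, and
it needs commuting entries. We shall remove both.

Let $\sigma_1(T)\ge\sigma_2(T)\ge\cdots$ be the singular values of $T$,
continued by zeros. For a leaf $\cl$ let $x_\cl$ be the vector with
coordinates
\begin{equation}\label{eq:x}
x_\cl(k):=\prod_{e\in E(\cl)}\sigma_k(T_e),\qquad k=1,\dots,N,
\end{equation}
an empty product being $1$.

\begin{theorem}\label{thm:sv}
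$1)$ For all complex matrices $T_e$ we have
\begin{equation}\label{eq:sv}
|S_\pi|\le\prod_{\cl\ \mathrm{leaf}}\|x_\cl\|_{1/\rexp(\cl)}\cdot
\prod_{e\in E_0}\|T_e\|.
\end{equation}

$2)$ Whatever the $T_e$ are, there are matrices with the same singular
values for which \eqref{eq:sv} is an equality.

$3)$ For Schatten norms with $1\le p_e\le\infty$, the best constant in
$|S_\pi|\le C\prod_e\|T_e\|_{p_e}$ is
\[
C=\prod_{\cl\ \mathrm{leaf}}
N^{\max\{0,\ \rexp(\cl)-\sum_{e\in E(\cl)}1/p_e\}}.
\]
\end{theorem}

The case $p_e=\infty$ of part 3) is the theorem of Mingo and Speicher. If
$G$ is two-edge connected, then \eqref{eq:sv} reads
\[
|S_\pi|\le\sum_{k=1}^N\prod_e\sigma_k(T_e).
\]
For a cycle this is the trace inequality of von Neumann and Fan
\cite{vN,F}.

We turn to non-commuting entries, as they occur for block matrices and in
operator-valued free probability (see, for instance, \cite{CS}). Let $\cA$
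be a von Neumann algebra with a faithful normal tracial state $\tau$, and
let $T_k\in M_N(\cA)$. Then \eqref{eq:S}, with the factors in the order
written, defines an element of $\cA$. We use the $L^q$-norms of $\tau$ on
$\cA$ and the $L^p$-norms of $\Tr\otimes\tau$ on $M_N(\cA)$. For $\cA=\C$
the latter are the Schatten norms.

\begin{example}\label{ex:dumbbell}
Consider $S=\sum_{i,j}t^{(1)}_{ij}t^{(2)}_{ii}t^{(3)}_{jj}$. For scalar
contractions \eqref{eq:MS} gives $|S|\le N$, and Theorem \ref{thm:sv}
refines this to $|S|\le\|T_1\|\,\|T_2\|_2\|T_3\|_2$. Now let
$\omega=e^{2\pi i/N}$ and define unitaries on $\C^N=\ell^2(\Z_N)$ by
\begin{equation}\label{eq:weyl}
X|u\rangle=|u+1\rangle,\qquad Z|u\rangle=\omega^u|u\rangle.
\end{equation}
Take $t^{(1)}_{ij}=N^{-1/2}X^{-j}Z^{-i}$, $t^{(2)}_{ij}=\delta_{ij}Z^i$ and
$t^{(3)}_{ij}=\delta_{ij}X^j$. All three block matrices are unitary, and
$S=N^{3/2}\cdot1$. So \eqref{eq:MS} fails, even for $\tau(S)$.
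\end{example}

The correct exponent depends on the order of the factors and on the
directions of the edges. It is found by visiting the indices along a
growing arc of a circle.

\begin{notation}\label{not:sweep}
1) Put $n=2m$. We refer to integers as \emph{positions} and extend $\pi$
and $\jj$ periodically with period $n$. The \emph{cut} $c$ is the place
between the positions $c$ and $c+1$. Thus the cut $2k-1$ lies inside
$T_k$, and the even cuts lie between two matrices.

2) Let $\alpha\le\beta\le\alpha+n$, $A=\{\alpha+1,\dots,\beta\}$ and
$B=\{\beta+1,\dots,\alpha+n\}$. A \emph{sweep} $w$ from $\alpha$ to
$\beta$ is a linear order $\prec$ on $A\cup B$ which is increasing on $A$
and decreasing on $B$. The odd positions of $A$ and the even positions of
$B$ are \emph{red}; all others are \emph{blue}. With first and last
referring to $\prec$, the \emph{cost} of $w$ is
\begin{align*}
\cost(w):={}&\tfrac12\#\{\text{blocks whose first position is red}\}\\
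&+\tfrac12\#\{\text{blocks whose last position is blue}\}.
\end{align*}
We put $\mu_w:=\frac12(\delta_\alpha+\delta_\beta)$, a measure on the set
$\Z_n$ of cuts modulo $n$. Sweeps are taken up to translation by $n$.

3) Let $1\le q,p_1,\dots,p_m\le\infty$ with $\sum_k1/p_k\le1/q$. A
probability measure $\mu$ on $\Z_n$ is \emph{admissible} if
$\mu(2k-1)=1/p_k$ for all $k$ and $\mu(0)\ge1-1/q$. We put
\[
\rho:=\min\Big\{\sum_w\lambda_w\cost(w)\ \Big|\ \lambda_w\ge0,\
\sum_w\lambda_w\mu_w\text{ is admissible}\Big\}.
\]
Such weights exist, because every point mass is of the form $\mu_w$.
\end{notation}

\begin{theorem}\label{thm:op}
$1)$ If $\sum_k1/p_k\le1/q$, then for all $(\cA,\tau)$ and all
$T_k\in M_N(\cA)$
\begin{equation}\label{eq:op}
\|S_\pi\|_q\le N^{\rho}\prod_{k=1}^m\|T_k\|_{p_k}.
\end{equation}

$2)$ For each such choice of exponents, each $\pi$ and each $N$, equality
holds in \eqref{eq:op} for some non-zero $T_k\in M_N(M_d(\C))$ with
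$d\le N^{3m}$. For $q=1$ these can be chosen with
$\tau(S_\pi)=\|S_\pi\|_1$.

$3)$ If $\sum_k1/p_k>1/q$, then no constant independent of $\cA$ can take
the place of $N^\rho$.
\end{theorem}

Two cases correspond directly to \eqref{eq:MS}. Let all $p_k=\infty$. For
$q=\infty$ only $\delta_0$ is admissible, and the optimal exponent for
$\|S_\pi\|$ is
\[
\rho_\infty=\tfrac12\#\{V\in\pi\mid\min V\text{ odd}\}
+\tfrac12\#\{V\in\pi\mid\max V\text{ even}\}.
\]
For $q=1$ we obtain the optimal exponent for $|\tau(S_\pi)|$, namely
\[
\rho_1=\min\{\cost(w)\mid w\text{ is a sweep between two even cuts}\}.
\]
At each stage of a sweep the visited positions form an arc of $\Z_n$. The
cost of the next step depends only on this arc and on the side at which it
is extended. Hence $\rho_1$ is the length of a shortest path in a graph
with $O(m^2)$ vertices.

\begin{example}
The sum
\[
\sum_{i_1,\dots,i_6}t^{(1)}_{i_1i_2}t^{(2)}_{i_3i_2}t^{(3)}_{i_3i_4}
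t^{(4)}_{i_5i_4}t^{(5)}_{i_5i_6}t^{(6)}_{i_1i_6}
\]
has the blocks $\{1,11\}$, $\{2,4\}$, $\{3,5\}$, $\{6,8\}$, $\{7,9\}$,
$\{10,12\}$. Its graph is a cycle, so $\rexp(G)=1$, whereas
$\rho_\infty=3$. Two even cuts split at most two blocks, and every unsplit
block costs $\frac12$. The sweep $12,11,1,2,10,9,\dots,3$ from $0$ to $2$
has cost $2$. Hence $\rho_1=2$, and the three exponents are all different.
\end{example}

The work closest to Theorem \ref{thm:op} is that of Collins and Yuan
\cite{CY}. They contract each leg of matrices in $M_N(\C)^{\otimes k}$
along a permutation and give separate upper and lower bounds in terms of
operator norms. They obtain exact maxima when sufficiently many legs share
one cyclic contraction. This overlaps with our theorem when $p_k=\infty$
and $\pi$ pairs every column index with a row index. The main difficulty
for us comes from blocks in which a row index is followed by a row index,
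or a column index by a column index, and such pairings have none. Bounds
for sums over partitions by row and column norms and by the
Cauchy--Schwarz inequality have a long history \cite{P,Bu,dlS,AJZ}, and
Lemma \ref{lem:ordered} below is of this familiar kind. Theorem
\ref{thm:op} is sharp when the size $d$ of the blocks is unrestricted, and
Theorem \ref{thm:sv} treats $d=1$. We do not determine the best constant
for a prescribed intermediate $d$.

Here is an outline of the proofs. Theorem \ref{thm:sv} is deduced from the
rectangular version of \eqref{eq:MS}, applied to graphs whose leaves have
dimension one. For Theorem \ref{thm:op} the method of \cite{MS} is not
available, since we may neither reorder nor transpose the matrices. What
survives is that left and right multiplications on $L^2$ commute, and a
sweep records one way of interlacing them. To show that nothing better is
possible, we assemble block matrices from a few elementary pieces. Choosing
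the pieces optimally turns out to be the linear program dual to the one
defining $\rho$, and it has an integral solution.

Section \ref{sec:sv} proves Theorem \ref{thm:sv}, for rectangular
matrices. Section \ref{sec:sweep} contains the estimate attached to one
sweep, and Section \ref{sec:general} derives \eqref{eq:op} from it.
Optimality is established in Section \ref{sec:opt}.

\section{Singular Values of Rectangular Matrices}\label{sec:sv}

A \emph{graph of matrices} $\cG$ is a finite directed graph $G=(V,E)$,
with loops and multiple edges allowed, together with dimensions $N_v\ge1$
and complex $N_{t(e)}\times N_{s(e)}$ matrices $T_e$. Here $s(e)$ and
$t(e)$ are the source and target of $e$. Its graph sum is
\[
S(\cG):=\sum_{i}\prod_{e\in E}(T_e)_{i_{t(e)},i_{s(e)}},
\]
where each $i_v$ runs from $1$ to $N_v$. Mingo and Speicher
\cite[Section 2]{MS} proved that
\begin{equation}\label{eq:MSrect}
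|S(\cG)|\le\prod_{\cl\ \mathrm{leaf}}
\Big(\max_{v\in\cl}N_v\Big)^{\rexp(\cl)}\prod_{e\in E}\|T_e\|.
\end{equation}
For a leaf $\cl$ put $N_\cl=\min_{v\in\cl}N_v$, and define $x_\cl$ by
\eqref{eq:x} with $k=1,\dots,N_\cl$.

\begin{theorem}\label{thm:rect}
All three parts of Theorem \ref{thm:sv} hold for $S(\cG)$, with $N_\cl$ in
place of $N$ in part $3)$.
\end{theorem}

We begin with the case of a trivial forest.

\begin{lemma}\label{lem:2ec}
If $G$ consists of a single two-edge connected component $\cl$, then
$|S(\cG)|\le\|x_\cl\|_1$.
\end{lemma}

\begin{proof}
If $G$ has no edges, it is one vertex $v$ and both sides equal $N_v$. So
assume $E\ne\emptyset$.

Suppose first that all $T_e$ are contractions and that $T_f=\xi\eta^*$ for
one edge $f$, with unit vectors $\xi,\eta$. Delete $f$ and add two vertices
of dimension $1$. Join one to $t(f)$ by an edge carrying $\xi$, and the
other to $s(f)$ by an edge carrying $\eta^*$. The graph sum is unchanged.
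The graph $G-f$ is connected, and each of its cutting edges separates
$s(f)$ from $t(f)$. So the only leaves of the new graph are the two new
vertices, and \eqref{eq:MSrect} gives $|S(\cG)|\le1$. By linearity in
$T_f$ it follows that $|S(\cG)|\le\min_ek_e$ whenever the $T_e$ are
partial isometries of ranks $k_e$.

In general, the singular value decomposition gives
$T_e=\sum_k\Delta_{e,k}P_{e,k}$, where
$\Delta_{e,k}=\sigma_k(T_e)-\sigma_{k+1}(T_e)\ge0$ and $P_{e,k}$ is a
partial isometry of rank $k$. Therefore
\[
|S(\cG)|\le\sum_{(k_e)}\Big(\min_ek_e\Big)\prod_e\Delta_{e,k_e}
=\sum_{l\ge1}\prod_e\sum_{k\ge l}\Delta_{e,k}
=\sum_{l\ge1}\prod_e\sigma_l(T_e).
\]
Every vertex meets an edge, so the terms with $l>N_\cl$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Both sides are multiplicative over connected components, so let $G$ be
connected.

1) By Lemma \ref{lem:2ec} we may assume that there is a cutting edge. For
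a leaf $\cl$ let $v$ be the vertex at which its cutting edge is attached,
and let $y_\cl(i)$ be the graph sum of $\cl$ with $i_v$ fixed to be $i$.
Glue two copies of $\cl$ at $v$, and conjugate the entries of the matrices
in the second copy. (A similar gluing is used in
\cite[Section 5.2]{GJKP}.) The resulting graph is two-edge connected and
has graph sum $\|y_\cl\|_2^2$. Lemma \ref{lem:2ec} gives
$\|y_\cl\|_2\le\|x_\cl\|_2$.

Now replace each leaf $\cl$ by its vertex $v$, joined to a new vertex of
dimension $1$ by an edge carrying $y_\cl$. The graph sum is unchanged, and
all leaves now have dimension $1$. By \eqref{eq:MSrect},
$|S(\cG)|\le\prod_\cl\|y_\cl\|_2\prod_{e\in E_0}\|T_e\|$.

2) We may assume that no $x_\cl$ is zero. Let $D_e$ be the rectangular
diagonal matrix with entries $\sigma_1(T_e),\sigma_2(T_e),\dots$. Put
$D_e$ on every non-cutting edge. This forces all indices in a two-edge
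connected component to agree. If there is no cutting edge, the sum is
$\|x_\cl\|_1$. Otherwise we get $y_\cl=x_\cl$, padded with zeros.

To an endpoint $v$ of a cutting edge associate the orthogonal matrix
$O_v=1$ if $v$ lies in no leaf. If $v$ lies in the leaf $\cl$, let $O_v$ be
a real orthogonal matrix with first column $y_\cl/\|y_\cl\|_2$. Put
$O_{t(e)}D_eO_{s(e)}^t$ on each cutting edge $e$. Summing over a leaf then
produces the factor $\|x_\cl\|_2$ and selects the first row or column of
the matrix $D_e$ on its cutting edge. All the remaining matrices are
diagonal and $G$ is connected. So all remaining indices equal $1$, and each
$e\in E_0$ contributes $\sigma_1(T_e)$.

3) We have $\|T_e\|\le\|T_e\|_{p_e}$, and H\"older's inequality gives
\[
\|x_\cl\|_{1/\rexp(\cl)}\le
N_\cl^{\max\{0,\ \rexp(\cl)-\sum_{e\in E(\cl)}1/p_e\}}
\prod_{e\in E(\cl)}\|T_e\|_{p_e}.
\]
Both are equalities if the $T_e$ are partial isometries, of rank $N_\cl$
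in the leaves where this exponent is positive and of rank one everywhere
else. Now apply parts 1) and 2).
\end{proof}

\section{Estimate for a Single Sweep}\label{sec:sweep}

\begin{definition}
A family $(z_i)_{i=1}^N$ of operators between two Hilbert spaces is a
\emph{column} if $\sum_iz_i^*z_i\le1$, and a \emph{row} if
$\sum_iz_iz_i^*\le1$.
\end{definition}

In both cases each $z_i$ is a contraction and $\|\sum_iz_i\|\le\sqrt N$.
Both properties persist if the family is multiplied on either side by a
fixed contraction. They also persist if $z_i$ is replaced by
$z_i\otimes z_i'$ with arbitrary contractions $z_i'$.

\begin{lemma}\label{lem:ordered}
Let $\sigma$ be a partition of $\{1,\dots,n\}$. For each $a$ let
$(Y^{(a)}_i)_i$ be a family of operators on a Hilbert space, designated
either as a row or as a column. Let $r$ be the number of blocks whose
least element carries a row plus the number of blocks whose greatest
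element carries a column. Then
\[
\Big\|\sum_{\ker\jj\ge\sigma}Y^{(n)}_{j_n}\cdots Y^{(1)}_{j_1}\Big\|
\le N^{r/2}.
\]
\end{lemma}

\begin{proof}
Fix a vector $\xi$. Call a block \emph{active} at time $a$ if it has
elements $\le a$ and elements $>a$. Given an assignment $\iota$ of indices
to the active blocks, let $\xi_a(\iota)$ be the sum of
$Y^{(a)}_{j_a}\cdots Y^{(1)}_{j_1}\xi$ over the indices of the blocks
contained in $\{1,\dots,a\}$. Put $Q_a=\sum_\iota\|\xi_a(\iota)\|^2$, so
that $Q_0=\|\xi\|^2$. We have to show $Q_n\le N^rQ_0$. Write $Y_i$ for
$Y^{(a)}_i$ and let $V$ be the block of $a$.
\begin{itemize}
\item If $a$ is neither least nor greatest in $V$, every vector is
multiplied by a contraction, and $Q_a\le Q_{a-1}$.
\item If $a$ is least but not greatest, every vector $\zeta$ is replaced
by the family $(Y_i\zeta)_i$. So $Q_a\le Q_{a-1}$ for a column and
$Q_a\le NQ_{a-1}$ for a row.
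\item If $a$ is greatest but not least, every family $(\zeta_i)_i$ is
replaced by $\sum_iY_i\zeta_i$. So $Q_a\le Q_{a-1}$ for a row and
$Q_a\le NQ_{a-1}$ for a column.
\item If $V=\{a\}$, every vector is multiplied by $\sum_iY_i$. So
$Q_a\le NQ_{a-1}$, and $V$ is counted exactly once in $r$.\qedhere
\end{itemize}
\end{proof}

Let $\cB=M_N(\C)\otimes\cA$ and $\varphi=\Tr\otimes\tau$. With the matrix
units $e_{ij}$, put $z^{(a)}_i=e_{1i}\otimes1$ for odd $a$ and
$z^{(a)}_i=e_{i1}\otimes1$ for even $a$. The odd families are columns and
the even families are rows. For $D_c\in\cB$, $c\in\Z_n$, define
\[
\Lambda(D_1,\dots,D_n):=\sum_{\ker\jj\ge\pi}
\varphi\big(z^{(1)}_{j_1}D_1z^{(2)}_{j_2}D_2\cdots z^{(n)}_{j_n}D_n\big).
\]
For a probability measure $\mu$ on $\Z_n$ let $C(\mu)$ be the least
constant with $|\Lambda|\le C(\mu)\prod_c\|D_c\|_{1/\mu(c)}$.

\begin{proposition}\label{prop:sweep}
For every sweep $w$ we have $C(\mu_w)\le N^{\cost(w)}$.
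\end{proposition}

\begin{proof}
Let $w$ go from $\alpha$ to $\beta$. We may assume that $D_c$ is a
contraction for $c\not\equiv\alpha,\beta$. Put $y^{(c)}_i=z^{(c)}_iD_c$
for those $c$, and $y^{(c)}_i=z^{(c)}_i$ for $c\equiv\alpha,\beta$. By
traciality,
\[
\Lambda=\sum_{\ker\jj\ge\pi}\varphi\big(
y^{(\beta+1)}_{j_{\beta+1}}\cdots y^{(\alpha+n)}_{j_{\alpha+n}}\,D'\,
y^{(\alpha+1)}_{j_{\alpha+1}}\cdots y^{(\beta)}_{j_\beta}\,D''\big).
\]
Here $D'=D_\alpha$ and $D''=D_\beta$ if $\alpha\not\equiv\beta$. If
$\alpha\equiv\beta$, then $D'$ and $D''$ are the two factors, in the
appropriate order, of a factorization of $D_\alpha$ with
$\|D'\|_2\|D''\|_2=\|D_\alpha\|_1$.

On $L^2(\cB,\varphi)$ let $Y^{(a)}_i$ be right multiplication by
$y^{(a)}_i$ if $a\in A$, and left multiplication by it if $a\in B$. Left
and right multiplications commute. Hence the product in front of $D''$ is
obtained by applying the $Y^{(a)}_{j_a}$ to $D'$ in the order $\prec$.
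Passing to left multiplications preserves rows and columns, whereas passing
to right multiplications interchanges them. So the red positions carry rows
and the blue positions carry columns. Lemma \ref{lem:ordered} and the
Cauchy--Schwarz inequality give
$|\Lambda|\le N^{\cost(w)}\|D'\|_2\|D''\|_2$.
\end{proof}

\section{Proof of the Bound for General Exponents}\label{sec:general}

Different sweeps are combined by the usual Riesz--Thorin argument.

\begin{lemma}\label{lem:interp}
If $\mu=(1-\lambda)\mu_0+\lambda\mu_1$ with $0<\lambda<1$, then
$C(\mu)\le C(\mu_0)^{1-\lambda}C(\mu_1)^\lambda$.
\end{lemma}

\begin{proof}
As $\cB$ is finite, we can write $D_c=U_c|D_c|$ with $U_c$ unitary. By
approximation and scaling we may assume that $|D_c|$ is invertible and
$\|D_c\|_{1/\mu(c)}=1$. Put
\[
D_c(\zeta)=U_c|D_c|^{((1-\zeta)\mu_0(c)+\zeta\mu_1(c))/\mu(c)}
\]
if $\mu(c)>0$, and $D_c(\zeta)=D_c$ otherwise. Then $D_c(\lambda)=D_c$, and
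$\|D_c(\zeta)\|_{1/\mu_l(c)}=1$ on the line $\operatorname{Re}\zeta=l$,
for $l=0,1$. The function $\Lambda(D_1(\zeta),\dots,D_n(\zeta))$ is entire
and bounded between these lines. The three lines theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}, parts $1)$ and $3)$]
Let $\mu=\sum_w\lambda_w\mu_w$ be admissible with
$\sum_w\lambda_w\cost(w)=\rho$. Proposition \ref{prop:sweep} and Lemma
\ref{lem:interp} give $C(\mu)\le N^\rho$. For $b\in\cA$ take
$D_{2k-1}=T_k$, $D_{2k}=e_{11}\otimes1$ for $k<m$, and
$D_n=e_{11}\otimes b$. Then $\Lambda=\tau(S_\pi b)$, and all $L^p$-norms of
$e_{11}\otimes1$ equal $1$. Let $q'$ be conjugate to $q$. Since
$1/\mu(0)\le q'$ and $\tau$ is a state, we have
$\|D_n\|_{1/\mu(0)}\le\|b\|_{q'}$. Thus
\[
|\tau(S_\pi b)|\le N^\rho\|b\|_{q'}\prod_k\|T_k\|_{p_k},
\]
and \eqref{eq:op} follows by duality.

For part 3) take $T_k=e_{11}\otimes P$, where $P$ is a projection of trace
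$\delta$. Then $S_\pi=P$, so that
$\|S_\pi\|_q/\prod_k\|T_k\|_{p_k}=\delta^{1/q-\sum_k1/p_k}$. This is
unbounded as $\delta\to0$.
\end{proof}

\section{Proof of Optimality}\label{sec:opt}

The extremal matrices will carry the value of each index from one of its
occurrences to the next in an auxiliary copy of $\C^N$. The trace $\tau$ is
normalized, so every such copy is paid for by a factor $N$. The following
notions describe the ways in which copies can be saved.

\begin{notation}
For a position $a$ let $a^+$ be the next and $a^-$ the previous position in
the same block. Thus $a^\pm=a\pm n$ for a singleton. We write $[a,b)$ for
the set of cuts $a,\dots,b-1$. For such an interval $J$, let $1_J(c)$ be
the number of its elements congruent to $c$ modulo $n$, and put
$\mu(J)=\sum_{c\in\Z_n}\mu(c)1_J(c)$.

A \emph{gap} is an interval $[a,a^+)$, taken up to translation by $n$; its
\emph{ends} are $a$ and $a^+$. A gap is \emph{even} or \emph{odd} if both
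ends have that parity, and it is then called \emph{homogeneous}. It is
\emph{open} if $a$ is even and $a^+$ is odd, and \emph{closed} if $a$ is
odd and $a^+$ is even. The gaps of one block tile $\Z_n$, so
$\sum_g1_g=|\pi|$.
\end{notation}

\begin{definition}
A \emph{move} $\kappa$ uses one or two homogeneous gaps and has an interval
$J_\kappa$ and a price $\epsilon_\kappa$. Moves are taken up to translation
by $n$ and are of three types.
\begin{itemize}
\item[(I)] One homogeneous gap $g$. Here $J_\kappa=g$ and
$\epsilon_\kappa=\frac12$.
\item[(II)] An even gap $[a,a^+)$ and an odd gap $[b^-,b)$ with
$b^-<a<b<a^+$. Here $J_\kappa=[a,b)$ and $\epsilon_\kappa=0$.
\item[(III)] An even gap $[a,a^+)$ and an odd gap $[b^-,b)$ with
$a<b^-<a^+<b<a+n$. Here $J_\kappa=[a,b)$ and $\epsilon_\kappa=\frac12$.
\end{itemize}
A \emph{packing} is a set $\cM$ of moves in which no gap is used twice. We
put
\[
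h=\sum_{g\text{ open}}1_g+\sum_{\kappa\in\cM}1_{J_\kappa},\qquad
\epsilon=\sum_{\kappa\in\cM}\epsilon_\kappa,
\]
\[
\val(\cM)=\min_{\mu\text{ admissible}}\ \sum_{c\in\Z_n}\mu(c)h(c)-\epsilon.
\]
\end{definition}

\begin{proposition}\label{prop:construct}
For every packing $\cM$ and every $N$ there are $d\le N^{3m}$ and non-zero
$T_k\in M_N(M_d(\C))$ with
$\|S_\pi\|_q\ge N^{\val(\cM)}\prod_k\|T_k\|_{p_k}$. For $q=1$ this holds
with $\tau(S_\pi)$ on the left.
\end{proposition}

\begin{proof}
We identify $\{1,\dots,N\}$ with $\Z_N$. A \emph{chain} consists of
finite-dimensional Hilbert spaces $K_c$, $c\in\Z_n$, and contractions
$z^{(a)}_i:K_a\to K_{a-1}$, for $a\in\Z_n$ and $i\in\Z_N$. Its
\emph{amplitude} is the function
$\Tr(z^{(1)}_{j_1}\cdots z^{(n)}_{j_n})$ on the multi-indices with
$\ker\jj\ge\pi$. It \emph{secures} an odd position $a$ if $(z^{(a)}_i)_i$
is a column, and an even position if it is a row. In a tensor product of
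chains the dimensions and the amplitudes multiply, and a position is
secured as soon as one factor secures it.

Most of our chains come from a finite \emph{string} of families placed at
increasing integer positions, whose product, read from left to right, maps
$\C$ to $\C$. We put identities at all other positions of $\Z$. Then we
tensor together the spaces at congruent cuts, and likewise the operators at
congruent positions. The amplitude of the resulting chain is the product of
the string. If the string has the space $\C^N$ on an interval $J$ of cuts
and $\C$ elsewhere, then $\dim K_c=N^{1_J(c)}$.

Make each gap responsible for its left end if that is odd, and for its
right end if that is even. Then every position has exactly one gap
responsible for it, and open gaps have no responsibilities. The family
$(\langle i|)_i$ is a column and $(|i\rangle)_i$ is a row. Hence each of
the following chains secures the positions for which its gaps are
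responsible.

\smallskip
\emph{A gap $g=[a,a^+)$ which is not open and is not used by $\cM$.} Place
$\langle j_a|$ at $a$ and $|j_{a^+}\rangle$ at $a^+$. The amplitude is $1$
and $\dim K_c=N^{1_g(c)}$.

\smallskip
\emph{A move of type} (I). Place the scalar $N^{-1/2}$, which forms both a
row and a column, at the end for which the gap is responsible. The
amplitude is $N^{-1/2}$ and $\dim K_c=1$.

\smallskip
For the other two types write $g=[a,a^+)$, $g'=[b^-,b)$, $u=j_a=j_{a^+}$
and $v=j_{b^-}=j_b$. In both cases
$1_{[b^-,a^+)}=1_g+1_{g'}-1_{J_\kappa}$. We use $X$ and $Z$ from
\eqref{eq:weyl}.

\smallskip
\emph{A move of type} (II). Place $\langle v|$, $X^{-u}$, $X^v$,
$|u\rangle$ at $b^-$, $a$, $b$, $a^+$, respectively. The amplitude is
$\langle v|X^{v-u}|u\rangle=1$, and $\dim K_c=N^{1_{[b^-,a^+)}(c)}$.

\smallskip
\emph{A move of type} (III). Let $F$ be the unitary matrix
$N^{-1/2}(\omega^{vu})_{v,u}$. Place $\langle v|F$ at $b^-$ and $|u\rangle$
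at $a^+$. This has amplitude $N^{-1/2}\omega^{uv}$. To cancel the phase we
tensor with a second chain, in which all $K_c$ equal $\C^N$. It has $X^u$,
$Z^v$, $X^{-u}$, $Z^{-v}$ at $a$, $b^-$, $a^+$, $b$, and identities
elsewhere. Since $a<b^-<a^+<b<a+n$, its amplitude is
\[
\Tr(X^uZ^vX^{-u}Z^{-v})=N\omega^{-uv}.
\]
Together the two chains have amplitude $N\cdot N^{-1/2}$, and
$\dim K_c=N\cdot N^{1_{[b^-,a^+)}(c)}$.

\smallskip
Now take the tensor product of all these chains. Let $\ell\le m$ be the
number of moves of type (III), and put $L=N^{|\pi|+\ell}\le N^{3m}$. Every
position is secured, the amplitude is the constant $N^{\ell-\epsilon}$, and
$\dim K_c=LN^{-h(c)}$.

Let $h_*$ be the minimum of $h$ over the even cuts. Embed all spaces
$K_{2k}$ isometrically in $\C^d$, where $d=LN^{-h_*}$, and define
$t^{(k)}_{ij}=z^{(2k-1)}_iz^{(2k)}_j$, extended by zero to $\C^d$. The
block matrix $T_k$ is a column times a row. So it is a contraction of rank
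at most $\dim K_{2k-1}$, and with $\tau=\Tr/d$ we get
\[
\|T_k\|_{p_k}\le N^{(h_*-h(2k-1))/p_k}.
\]
The sum $S_\pi$ has $N^{|\pi|}$ terms, each of trace $N^{\ell-\epsilon}$.
Thus $\tau(S_\pi)=N^{h_*-\epsilon}$; in particular no $T_k$ is zero. Since
$S_\pi$ is supported on $K_0$, H\"older's inequality gives
\[
\tau(S_\pi)\le\|S_\pi\|_q\,N^{(h_*-h(0))(1-1/q)}.
\]
Hence $\|S_\pi\|_q/\prod_k\|T_k\|_{p_k}$ is at least $N$ to the power
\[
\Big(1-\frac1q\Big)h(0)+\sum_k\frac{h(2k-1)}{p_k}
+\Big(\frac1q-\sum_k\frac1{p_k}\Big)h_*-\epsilon,
\]
which is $\val(\cM)$. For $q=1$ the H\"older step is not needed.
\end{proof}

It remains to find a good packing. We pass through the dual notion.

\begin{definition}
A \emph{cover} consists of a probability measure $\mu$ on $\Z_n$ and
numbers $\eta_g\ge0$, one for each homogeneous gap, such that
\begin{equation}\label{eq:cover}
\sum_{g\text{ used by }\kappa}\eta_g\ge\mu(J_\kappa)-\epsilon_\kappa
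\qquad\text{for every move }\kappa.
\end{equation}
Its \emph{weight} is
$W(\mu,\eta)=\sum_{g\text{ open}}\mu(g)+\sum_{g\text{ homogeneous}}\eta_g$.
\end{definition}

\begin{lemma}\label{lem:half}
If $(\mu,\eta)$ is a cover with all values in $\frac12\Z$, then there is a
sweep $w$ with $\mu_w=\mu$ and $\cost(w)\le W(\mu,\eta)$.
\end{lemma}

\begin{proof}
Write $\mu=\frac12(\delta_\alpha+\delta_\beta)$ with
$\alpha\le\beta<\alpha+n$, and let $A$ and $B$ be as in Notation
\ref{not:sweep}. We first take any sweep from $\alpha$ to $\beta$ and
charge its cost to the gaps.

Suppose a block $V\subset A\cup B$ lies entirely in $A$ or entirely in $B$.
In either case it costs $\frac12$ if $\min V$ is odd, and a further
$\frac12$ if $\max V$ is even. We charge this to $g=[\max V-n,\min V)$,
which has $\mu(g)=1$; the other gaps of $V$ have measure zero. The charge
is $1$ if $g$ is open, $\frac12$ if $g$ is homogeneous, and $0$ if $g$ is
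closed.

Suppose $V$ meets both $A$ and $B$. Then exactly two of its gaps have
positive measure, each $\frac12$, and each has an end $x\in A$ and an end
$y\in B$. One is $[y-n,x)\ni\alpha$. The $\prec$-earlier of its two ends is
the first position of $V$, and we charge it $\frac12$ if that position is
red. The other is $[x,y)\ni\beta$. The $\prec$-later of its ends is the
last position of $V$, and we charge it $\frac12$ if that position is blue.
Reading off the colours, we find the same rule for both gaps:
\begin{itemize}
\item an open gap is charged $\frac12$ and a closed gap nothing;
\item an even gap is charged nothing if $x\prec y$, and $\frac12$
otherwise;
\item an odd gap is charged nothing if $y\prec x$, and $\frac12$ otherwise.
\end{itemize}

Thus an open gap $g$ is always charged $\mu(g)$, and a homogeneous gap at
most $\frac12$. If a homogeneous gap has $\mu(g)=1$, then \eqref{eq:cover}
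for type (I) gives $\eta_g\ge\frac12$. Call a homogeneous gap
\emph{critical} if $\mu(g)=\frac12$ and $\eta_g=0$. It suffices to find a
sweep in which no critical gap is charged.

Consider a critical even gap with ends $x\in A$, $y\in B$, and a critical
odd gap with ends $x'\in A$, $y'\in B$. We claim that
\begin{equation}\label{eq:conflict}
x'<x\quad\text{and}\quad y'<y
\end{equation}
is impossible. Indeed, under \eqref{eq:conflict} the two gaps form a move,
according to the following table.
\[
\begin{array}{c|c|c|c|c}
\text{even gap}&\text{odd gap}&\text{type}&J_\kappa&\mu(J_\kappa)\\ \hline
{}[y-n,x)&[y'-n,x')&\text{(II)}&[y-n,x')&1/2\\
{}[x,y)&[x',y')&\text{(II)}&[x,y')&1/2\\
{}[y-n,x)&[x',y')&\text{(III)}&[y-n,y')&1\\
{}[x,y)&[y',x'+n)&\text{(III)}&[x,x'+n)&1
\end{array}
\]
In each case $\mu(J_\kappa)-\epsilon_\kappa=\frac12$, while $\eta$ vanishes
on both gaps. This contradicts \eqref{eq:cover}.

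Now build the sweep one step at a time. Let $x_0$ be the least unvisited
element of $A$ and $y_0$ the greatest unvisited element of $B$. Call one of
them \emph{blocked} if a critical gap requires some unvisited position to
precede it. If $x_0$ is blocked, there is a critical odd gap with $x'=x_0$
and $y'\le y_0$. If $y_0$ is blocked, there is a critical even gap with
$y=y_0$ and $x\ge x_0$. If both were blocked, we would have $x'\le x$ and
$y'\le y$, and by parity this is \eqref{eq:conflict}. Once $A$ or $B$ is
exhausted, nothing is blocked. So an unblocked position can always be
visited next, and the resulting sweep charges no critical gap.
\end{proof}

\begin{proposition}\label{prop:dual}
There is a packing $\cM$ with $\val(\cM)\ge\rho$.
\end{proposition}

\begin{proof}
Let $W_*$ be the least weight of a cover with $\mu$ admissible. This is the
value of a feasible linear program, which is bounded below by $0$. We shall
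show that $\val(\cM)\ge W_*\ge\rho$ for a suitable $\cM$.

We first change coordinates. Choose $\Phi:\Z\to\mathbb R$ with
$\Phi(c+1)-\Phi(c)=\mu(c)$. Put $\Psi(a)=\Phi(a)+\eta_g$ for an even gap
$g=[a,a^+)$, and $\Psi(b)=\Phi(b)-\eta_g$ for an odd gap $g=[b^-,b)$. Both
$\Phi$ and $\Psi$ increase by $1$ under translation by $n$. The conditions
for a cover become
\begin{equation}\label{eq:diff}
\begin{gathered}
\Phi(c+1)\ge\Phi(c),\qquad\Psi(a)\ge\Phi(a),\qquad\Phi(b)\ge\Psi(b),\\
\Psi(a)\ge\Phi(a^+)-\tfrac12,\qquad\Phi(b^-)\ge\Psi(b)-\tfrac12,\qquad
\Psi(a)\ge\Psi(b)-\epsilon_\kappa.
\end{gathered}
\end{equation}
The second line is \eqref{eq:cover}, its last inequality being for the
moves of types (II) and (III). Admissibility also consists of bounds on
differences of two values of $\Phi$.

\emph{The inequality $\val(\cM)\ge W_*$.} Take the values of $\Phi$ and
$\Psi$ in one period as unknowns. Each constraint bounds the difference of
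two unknowns by a constant, so the constraint matrix is totally unimodular.
The weight is an affine function of the unknowns with integer coefficients.
For such a program the dual has an integral optimal solution
\cite[Chapter 19]{S}. Let $\nu_\kappa\in\{0,1,2,\dots\}$ be the multipliers
of the constraints \eqref{eq:cover} in this solution. By duality,
\[
W(\mu,\eta)+\sum_\kappa\nu_\kappa\Big(\mu(J_\kappa)-\epsilon_\kappa
-\sum_{g\text{ used by }\kappa}\eta_g\Big)\ge W_*
\]
whenever the remaining constraints hold, that is, for all admissible $\mu$
and all $\eta\ge0$. Letting $\eta_g\to\infty$ shows that the $\nu_\kappa$
of the moves using $g$ add up to at most $1$. So $\nu$ is the indicator
function of a packing $\cM$. Taking $\eta=0$ gives $\val(\cM)\ge W_*$.

\emph{The inequality $W_*\ge\rho$.} Let $(\mu,\eta)$ be an optimal cover.
For $\theta\in[0,1)$ put $R_\theta(x)=\frac12\lfloor2x+\theta\rfloor$. This
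function is non-decreasing, commutes with adding elements of $\frac12\Z$,
and satisfies $\int_0^1R_\theta(x)\,d\theta=x$. Hence $R_\theta\circ\Phi$
and $R_\theta\circ\Psi$ again increase by $1$ over a period and satisfy
\eqref{eq:diff}. They define a cover $(\mu^\theta,\eta^\theta)$ with values
in $\frac12\Z$. These covers are finite in number, and their average over
$\theta$ is $(\mu,\eta)$. Lemma \ref{lem:half} provides sweeps $w_\theta$
with
\[
\int_0^1\mu_{w_\theta}\,d\theta=\mu,\qquad
\int_0^1\cost(w_\theta)\,d\theta\le W(\mu,\eta)=W_*.
\]
Since $\mu$ is admissible, $\rho\le W_*$.
\end{proof}

Propositions \ref{prop:construct} and \ref{prop:dual}, together with
\eqref{eq:op}, prove part 2) of Theorem \ref{thm:op}.

\begin{remark}
Moment calculations often lead to the sum over $\ker\jj=\pi$ instead of
$\ker\jj\ge\pi$. Its optimal exponent is also $\rho$. By M\"obius inversion
it is a linear combination of the $S_\sigma$ with $\sigma\ge\pi$, and
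merging blocks never increases the cost of a sweep. So \eqref{eq:op} holds
for it up to a constant depending on $\pi$. Conversely, all terms in the
construction above have the same trace. Restricting to $\ker\jj=\pi$
therefore changes the lower bound only by the factor
$N(N-1)\cdots(N-|\pi|+1)/N^{|\pi|}$.
\end{remark}

\end{document}
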